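\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{clm}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\al}[1]{\mathbf{#1}}
\newcommand{\vect}[1]{\mathbf{#1}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\row}[1]{[\![#1]\!]}
\newcommand{\rel}[1]{\mathrel{#1}}

\begin{document}
\title[A dichotomy for minor orders]{Well-founded or universal: a dichotomy for minors with respect to Hobby--McKenzie clones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Substitution of operations from a clone $\cl C$ on a finite set $A$ defines a quasiorder, the $\cl C$-minor relation, on the functions of several variables from $A$ to any set $B$. We prove a dichotomy for all clones whose variety omits the tame congruence types 1 and 5; these include all discriminator, Mal'cev, and near unanimity clones. Either the $\cl C$-minor order is well-founded for every $B$, or it embeds every countable partially ordered set for all sufficiently large finite $B$. Moreover, we characterize the first alternative by three decidable conditions on the algebra $(A;\cl C)$. For groups, for rings, and in the congruence distributive case we work out the conditions explicitly.
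\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the order that substitution imposes on functions of several variables. Given a clone $\cl C$ on a finite set $A$, a function $f\colon A^n\to B$ is a \emph{$\cl C$-minor} of $g\colon A^m\to B$ if $f=g(h_1,\ldots,h_m)$ for some $h_1,\ldots,h_m\in\cl C$. Identifying functions that are $\cl C$-minors of each other, we obtain a poset $\PP(\cl C,B)$. This notion, due to Lehtonen~\cite{ULM}, covers both Henno's extension of Green's relation $R$ to clones~\cite{Henno} and the minors of finite functions studied by Pippenger~\cite{Pippenger}. The order ideals of $\PP(\cl C,B)$ are the classes that can be described by forbidden $\cl C$-minors, and for this reason these posets are used in the theory of clonoids (see~\cite{clonoids}).

Lehtonen and Szendrei~\cite{LS} proved that $\PP(\cl C,A)$ is finite if $\cl C$ is a discriminator clone, and in~\cite{LS2} they determined the maximal clones with this property. Their results show that finiteness is rare. Among the infinite posets two opposite kinds of behavior have been observed. Some are \emph{well-founded}, that is, have no infinite descending chain; this is known for clones of unary and of linear operations~\cite{ULM}, for clones of semilattices~\cite{semilat}, and for many quasilinear clones~\cite{quasilin}. Others are \emph{universal}, that is, embed every countable poset. Lehtonen~\cite{labeled} established universality for the labeled posets that govern minors with respect to monotone operations, and Lehtonen and Ne\v{s}et\v{r}il~\cite{LN} found all clones of Boolean functions for which $\PP(\cl C,\{0,1\})$ is universal. The latter result relies on Post's list of clones. On larger sets there is no such list, and the results just mentioned concern particular families of clones.

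This leads to the following problem.

\medskip
\noindent{\bf Question.}
Which clones on a finite set have well-founded minor orders, which have universal ones, and is there anything in between?
\medskip

We answer this question for all \emph{Hobby--McKenzie clones}, that is, for the clones that satisfy some idempotent Mal'cev condition which fails for semilattices. Every clone $\cl C$ such that $(A;\cl C)$ generates a congruence modular variety is of this kind; in particular, so is every clone containing a discriminator, Mal'cev, or near unanimity operation. We prove that for these clones there is nothing in between: either $\PP(\cl C,B)$ is well-founded for all $B$, or it is universal for some finite $B$ (Theorem~\ref{main}). The first alternative holds if and only if $\cl C$ contains a Mal'cev operation and the subdirectly irreducible quotients of the subalgebras of $(A;\cl C)$ satisfy two conditions. One says that above the centralizer of the monolith the congruences form a chain without abelian quotients. The other says that a certain finite digraph is acyclic.

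Two comments on the scope of the theorem are in order. First, the codomain must be allowed to be larger than $A$. The clone of monotone Boolean functions has no Mal'cev operation, but its minor order on Boolean functions is not universal~\cite{LN}. The dichotomy does hold for operations if $(A;\cl C)$ is replaced by a large enough direct power (Corollary~\ref{cor-powers}). Second, the characterization does not hold under any weaker idempotent Mal'cev condition. Such a condition is satisfied by the clone of a two-element semilattice, which has no Mal'cev operation, and the proof in~\cite{semilat} shows that its minor orders are well-founded for all $B$. We do not know whether the dichotomy itself extends to all clones.

Section~3 contains the statement of the theorem and a method for proving universality. The necessity of the three conditions is shown in Sections~4 and~5, and their sufficiency in Section~6. The last section treats some familiar classes of algebras. For example, the minor orders defined by the word maps of a finite group are all well-founded if and only if the group is nilpotent.

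\section{Preliminaries}

Throughout the paper $\cl C$ is a clone on a finite set $A$ with $|A|\ge2$, $\al A$ is the algebra $(A;\cl C)$, and $\cl V$ is the variety generated by $\al A$. \emph{All algebras considered are finite members of $\cl V$.} A \emph{section} of $\al A$ is a homomorphic image of a subalgebra of $\al A$. A \emph{term map} (\emph{polynomial map}) is a tuple of term (polynomial) operations of the same arity. Thus $f$ is a $\cl C$-minor of $g$, written $f\le_{\cl C}g$, if $f=g\circ\vect h$ for a term map $\vect h$. We call $\cl C$ \emph{wild} if $\PP(\cl C,B)$ is universal for some finite set $B$, and hence for all larger ones.

The least and the greatest congruence of an algebra are denoted by $\zero$ and $\one$, and the upper cover of a meet irreducible congruence $\eta$ by $\eta^+$. Congruences are applied to tuples coordinatewise. If $\al S$ is subdirectly irreducible, then $\mu_{\al S}$ is its monolith, and $\zeta_{\al S}$ is the centralizer of $\mu_{\al S}$.

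We will use the basic tame congruence theory of~\cite{HM}. Let $\delta\prec\theta$ be congruences of $\al S$, and let $U$ be a $(\delta,\theta)$-minimal set. The \emph{traces} in $U$ are the $\theta|_U$-blocks that are not $\delta|_U$-blocks. Their union is the \emph{body} of $U$, and the rest of $U$ is its \emph{tail}. By a \emph{polynomial of $U$} we mean the restriction to $U$ of a polynomial of $\al S$ that preserves $U$. The quotient $(\delta,\theta)$ is abelian exactly if its type is 1 or 2.

\begin{proposition}[{\cite[2.8, 2.10, 2.18, 4.17, 4.20, 8.5, 9.8]{HM}}]
\label{tct}
With the notation above, the following hold.
\begin{enumerate}
\item[{\rm(i)}] $U$ is the range of an idempotent unary polynomial. A unary polynomial that does not map $\theta|_U$ into $\delta$ maps $U$ bijectively onto a minimal set, and traces onto traces. In particular, such a polynomial of $U$ permutes $U$ and preserves the body and the tail.
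\item[{\rm(ii)}] $\theta$ is the transitive closure of $\delta$ and the squares of the traces. The set $U/\delta$ is minimal for the atom $\theta/\delta$ of $\al S/\delta$, and its tail is the image of the tail of $U$.
\item[{\rm(iii)}] If the type is 3 or 4, then the body is a single trace $\{0,1\}$, and $U$ has idempotent binary polynomials $\vee,\wedge$ that induce the lattice operations on the body. For $x$ in the tail, $x\vee0=0\vee x=x$ and $(x\vee1)\rel\delta x$, and dually. The type is 3 if and only if some polynomial interchanges $0$ and $1$.
\item[{\rm(iv)}] If the type is 2, then $U$ has an idempotent ternary polynomial $d$ such that for all $a,b$ in the body, $d(a,a,x)=x=d(x,a,a)$ on $U$, and $d(x,a,b)$, $d(a,x,b)$, $d(a,b,x)$ are permutations of $U$.
\item[{\rm(v)}] $\cl C$ is a Hobby--McKenzie clone if and only if $\cl V$ omits types 1 and 5. The variety $\cl V$ is congruence modular if and only if it omits these types and all minimal sets in its finite members have empty tails.
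\end{enumerate}
\end{proposition}

We also need some standard facts on commutators and Mal'cev operations; see~\cite{FM}, in particular Proposition~5.7 and Theorem~6.2 there.

\begin{proposition}
\label{comm}
Let $\cl V$ be congruence modular.
\begin{enumerate}
\item[{\rm(i)}] The commutator is symmetric, distributes over joins, and satisfies $[\alpha,\beta]\le\alpha\wedge\beta$. An abelian congruence permutes with every congruence.
\end{enumerate}
If $\cl C$ contains a Mal'cev operation $d$, then the following hold as well.
\begin{enumerate}
\item[{\rm(ii)}] The congruence generated by $(a,b)$ consists of the pairs $(f(a),f(b))$ where $f$ is a unary polynomial.
\item[{\rm(iii)}] If $\mu\le\zeta$ and $[\mu,\zeta]=\zero$, then $d$ is a homomorphism on the algebra of all triples $(x,y,z)$ with $x\rel\mu y\rel\zeta z$, and $d(d(x,y,z),z,y)=x$ for these triples.
\end{enumerate}
\end{proposition}

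The last equality follows by applying the homomorphism property to the triples $(x,y,z)$, $(y,y,z)$, $(y,y,y)$.

\section{Well-foundedness and universality}

We call an algebra a \emph{tower} if its congruences form a chain and none of its prime quotients is abelian. One-element algebras count as towers. A congruence $\gamma$ of $\al S$ is a \emph{tower congruence} if $\al S/\gamma$ is a tower. The tower congruences of $\al S$ form a tree with root $\one$, in which the parent of $\gamma\ne\one$ is $\gamma^+$. Distinct tower congruences with the same parent are \emph{siblings}.

The digraph $\Gamma(\al A)$ has as vertices the isomorphism types of the towers that are sections of $\al A$. It has an edge
\[
\al S/\gamma\longrightarrow\al S/\gamma'
\]
whenever $\al S$ is a subdirectly irreducible section of $\al A$ and $\gamma,\gamma'$ are siblings in $\al S$ with $\gamma\ge\zeta_{\al S}$. Loops are allowed, and count as directed cycles.

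We can now state the main theorem.

\begin{theorem}
\label{main}
For a Hobby--McKenzie clone $\cl C$ on a finite set $A$ the following are equivalent:
\begin{enumerate}
\item[{\rm(a)}] $\PP(\cl C,B)$ is well-founded for every set $B$.
\item[{\rm(b)}] There is no finite set $B$ for which $\PP(\cl C,B)$ is universal.
\item[{\rm(c)}] The following three conditions hold:
\begin{enumerate}
\item[{\rm(c1)}] $\cl C$ contains a Mal'cev operation;
\item[{\rm(c2)}] $\al S/\zeta_{\al S}$ is a tower for every subdirectly irreducible section $\al S$ of $\al A$;
\item[{\rm(c3)}] $\Gamma(\al A)$ has no directed cycle.
\end{enumerate}
\end{enumerate}
\end{theorem}

The implication (a)~$\Rightarrow$~(b) is trivial. We prove (b)~$\Rightarrow$~(c) in Theorems~\ref{thm-malcev} and~\ref{thm-c23}, and (c)~$\Rightarrow$~(a) in Theorem~\ref{thm-dcc}. Condition (c) refers only to the ternary part of $\cl C$ and to the finitely many sections of $\al A$, so it can be decided from a finite generating set of $\cl C$. For posets of operations we get the following.

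\begin{corollary}
\label{cor-powers}
Let $\cl C$ be a Hobby--McKenzie clone, and let $\cl C_r$ be the clone of term operations of $\al A^r$. If {\rm(c)} holds, then the $\cl C_r$-minor order on the operations on $A^r$ is well-founded for all $r\ge1$. Otherwise it is universal for all sufficiently large $r$.
\end{corollary}

\begin{proof}
The first statement is contained in Theorem~\ref{thm-dcc}. For the second, let $\PP(\cl C,B)$ be universal and $|A|^r\ge|B|$. We may assume that $B\subseteq A^r$. Substituting the first projection $A^r\to A$ for each variable embeds $\PP(\cl C,B)$ in $\PP(\cl C_r,A^r)$.
\end{proof}

To prove universality we will embed the Boolean algebra of clopen subsets of $\{0,1\}^\omega$. This is a universal poset, since every countable poset embeds in a countable Boolean algebra, and every countable Boolean algebra embeds in the countable atomless one. Hubi\v{c}ka and Ne\v{s}et\v{r}il~\cite{HN} used a closely related order on sets of words for graph homomorphisms. For a binary word $w$ let $[w]$ be the set of sequences that begin with $w$, and let $-[w]$ be its complement. The empty word is denoted by $\varepsilon$.

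A \emph{branching system} on an algebra $\al D$ consists of polynomial maps
\[
\vect t_w\colon D^{n_{w0}}\times D^{n_{w1}}\times D^{r_w}\to D^{n_w}
\]
and tuples $\vect o_w\in D^{n_w}$, $\vect v_w\in D^{r_w}$, one for each binary word $w$, such that
\begin{equation}
\label{eq-o}
\vect t_w(\vect o_{w0},\vect o_{w1},\vect v_w)=\vect o_w.
\end{equation}
We refer to $n_w$-tuples as \emph{states at $w$}, and to the last $r_w$ variables of $\vect t_w$ as \emph{auxiliary}. For a clopen set $K$ we define polynomial maps $\vect h_{K,w}$ by
\[
\vect h_{K,w}=
\begin{cases}
\text{an $n_w$-tuple of new variables}&\text{if $[w]\subseteq K$,}\\
\vect o_w&\text{if $[w]\cap K=\emptyset$,}\\
\vect t_w(\vect h_{K,w0},\vect h_{K,w1},\vect y_w)&\text{otherwise,}
\end{cases}
\]
where $\vect y_w$ is a tuple of new variables. The recursion ends because $K$ is clopen. Let $\vect h_K=\vect h_{K,\varepsilon}$. Notice that both $\vect h_{[w]}$ and $\vect h_{-[w]}$ are computed along the path from $w$ to $\varepsilon$. In the former the state at $w$ is arbitrary, and the states at the words $u$ that branch off the path are the constants $\vect o_u$. In the latter the state at $w$ is $\vect o_w$, and the states that branch off are arbitrary.

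By a \emph{$\al D$-algebra} we mean a subalgebra of a product of quotients of $\al D$ that contains the diagonal image of $\al D$. The polynomial maps of $\al D$ act coordinatewise on every $\al D$-algebra. A branching system is \emph{separating} if for each $w$ there is a $\al D$-algebra in which some value of $\vect h_{[w]}$ is not a value of $\vect h_{-[w]}$.

\begin{lemma}
\label{lm-tree}
If some $\al D\in\cl V$ has a separating branching system, then $\cl C$ is wild.
\end{lemma}

\begin{proof}
Let the tuple $\vect d$ list the elements of $D$. Replacing these constants by variables $\vect z$, we get term maps $\tilde{\vect t}_w(\vect z,\ldots)$ and $\tilde{\vect v}_w(\vect z)$ that yield $\vect t_w$ and $\vect v_w$ for $\vect z=\vect d$. For each $w$ the set of term maps $\tilde{\vect o}_w(\vect z)$ with $\tilde{\vect o}_w(\vect d)=\vect o_w$ is nonempty, and it is finite modulo the identities of $\cl V$. We want to choose them so that
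\begin{equation}
\label{eq-lift}
\tilde{\vect t}_w\bigl(\vect z,\tilde{\vect o}_{w0}(\vect z),\tilde{\vect o}_{w1}(\vect z),\tilde{\vect v}_w(\vect z)\bigr)=\tilde{\vect o}_w(\vect z)
\end{equation}
is an identity of $\cl V$ for every $w$. For the words of length less than $N$ this can be achieved by choosing arbitrarily at length $N$ and using (\ref{eq-lift}) as a definition, which is legitimate by (\ref{eq-o}). By K\"onig's lemma it can be achieved for all words at once.

Define term maps $\tilde{\vect h}_{K,w}$ from these data as before, and let $f_K=(\vect z,\tilde{\vect h}_{K,\varepsilon})$, evaluated in $\al A$. All $f_K$ have the same codomain $B=A^{|D|+n_\varepsilon}$. We show that $f_K\le_{\cl C}f_L$ if and only if $K\subseteq L$.

Let $K\subseteq L$. Then $\tilde{\vect h}_{K,w}$ arises from $\tilde{\vect h}_{L,w}$ by a substitution that fixes $\vect z$. Indeed, this is clear if $[w]\subseteq L$, and it follows from (\ref{eq-lift}) if $[w]\cap K=\emptyset$. In the remaining case both maps are given by the third line of the definition, and we use the same statement for $w0$ and $w1$. Thus $f_K\le_{\cl C}f_L$.

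Suppose now that $f_K\le_{\cl C}f_L$ and $[w]\subseteq K\setminus L$ for some $w$. By the preceding paragraph $f_{[w]}\le_{\cl C}f_{-[w]}$, so $f_{[w]}=f_{-[w]}\circ\vect g$ is an identity of $\cl V$ for some term map $\vect g$. The first components show that $\vect g$ fixes $\vect z$. Setting $\vect z=\vect d$, we see that in every $\al D$-algebra each value of $\vect h_{[w]}$ is a value of $\vect h_{-[w]}$, a contradiction.
\end{proof}

\section{The relation $\le_{\cl C}$ for clones without a Mal'cev operation}

In this section we establish the necessity of (c1).

\begin{theorem}
\label{thm-malcev}
A Hobby--McKenzie clone that contains no Mal'cev operation is wild.
\end{theorem}

A \emph{lattice pair} in $\al D$ is a two-element set $\{0,1\}$ that is the range of an idempotent unary polynomial, and on which both lattice operations are induced by polynomials. Either element may be called $1$. A set $Z\subseteq D^r$ is \emph{testable} if $Z=\chi^{-1}(1)$ for a polynomial $\chi$ whose values lie in a lattice pair.

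The next lemma encodes cycles, ordered by the divisibility of their lengths, in a branching system. For the use of cycles in universality proofs for graphs, see~\cite{FHL}.

\begin{lemma}
\label{lm-cycles}
Let $\alpha,\beta$ be congruences of $\al D$, and let $\vect a=(a,a')$, $\vect b=(b,b')$, $\vect c=(c,c')$ satisfy $\vect a\rel\alpha\vect b\rel\beta\vect c$. Suppose that there are a union $P$ of $\beta$-blocks with $a\in P$, binary polynomials $+$ and $g$, and testable sets $Z_2,\ldots,Z_s\subseteq D^2$ $(s\ge2)$ such that
\begin{enumerate}
\item[{\rm(1)}] $x+y\in P$ implies $x\in P$ or $y\in P$, and $g(x,y)\in P$ implies $x\in P$;
\item[{\rm(2)}] $g(x,x')=x+c=c+x=x$ for $(x,x')\in\{\vect a,\vect b,\vect c\}$;
\item[{\rm(3)}] $Z_2$ is a union of $\alpha$-blocks and contains $\vect c$, while $Z_3,\ldots,Z_s$ contain $\vect a,\vect b,\vect c$;
\item[{\rm(4)}] $g$ maps no element of $Z_2\cap\dots\cap Z_s$ into $P$.
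\end{enumerate}
Then $\cl C$ is wild.
\end{lemma}

\begin{proof}
Write $Z_k=\chi_k^{-1}(1_k)$, and let $e_k$ be an idempotent polynomial onto the lattice pair $\{0_k,1_k\}$ involved. Choose distinct primes $p_w>3$ for the nonempty words $w$, and let $M_\varepsilon=3$ and $M_{wi}=M_wp_{wi}$. Let $G_w$ be the cycle on $\ZZ_{M_w}$, and let $H_w$ be the disjoint union of $G_{w0}$ and $G_{w1}$.

A state at $w$ has entries $x_i$ $(i\in G_w)$ and $z_2,\ldots,z_s$. So the states at $w0$ and $w1$ together have entries $x_v$ $(v\in H_w)$ and $z^0_k,z^1_k$. With auxiliary variables $y_v$ $(v\in H_w)$ we define $\vect t_w$ by
\begin{align*}
x_i&=\sum_{v\in H_w,\ v\equiv i\ (\mathrm{mod}\ M_w)}g(x_v,y_v),\\
z_2&=e_2(z_2^0)\wedge e_2(z_2^1)\wedge\bigwedge_{v,v'}\bigl(\chi_2(x_v,y_v)\vee\chi_2(x_{v'},y_{v'})\bigr),\\
z_k&=e_k(z_k^0)\wedge e_k(z_k^1)\wedge\bigwedge_{v\in H_w}\chi_k(x_v,y_v)\qquad(k\ge3).
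\end{align*}
The sum is bracketed in any fixed way, and $v,v'$ run over the pairs of distinct nonadjacent vertices of $H_w$. Let $\vect o_w$ be the state with $x_i=c$ and $z_k=1_k$ for all $i,k$, and let $\vect v_w=(c',\ldots,c')$. By (2) and (3) this is a branching system.

To see that it is separating, fix $w$ and put $M=M_w$. Let $\al E$ be the $\al D$-algebra of all functions $x\colon\ZZ_M\times\{-1,1\}\to D$ such that
\[
x(p,-1)\rel\beta x(p,1)\rel\alpha x(p+1,-1)\qquad\text{for all $p\in\ZZ_M$.}
\]
For each prefix $u$ of $w$ and each $i\in G_u$ define $x_i,y_i\in E$ by
\[
(x_i,y_i)(p,\sigma)=
\begin{cases}
\vect a&\text{if $p\equiv i\pmod{M_u}$,}\\
\vect b&\text{if $p+\sigma\equiv i\pmod{M_u}$,}\\
\vect c&\text{otherwise.}
\end{cases}
\]
To the vertices of the cycles that branch off the path assign the constant $\vect c$. If $u$ is a proper prefix of $w$, then in each coordinate $(p,\sigma)$ only two vertices of $H_u$ can have a value other than $\vect c$. They are adjacent, and hence incongruent modulo $M_u$. Therefore, by (2) and (3), these elements satisfy the equations defining $\vect t_u$ when all $z_k$ are $1_k$. We obtain a value $\vect q$ of $\vect h_{[w]}$ in which $z_k=1_k$ for all $k$, and $x_i(p,1)=a\in P$ whenever $p\equiv i\pmod3$.

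Suppose that $\vect q$ is also a value of $\vect h_{-[w]}$, and from now on let $x_v,y_v$ denote the elements of $E$ that occur in such a computation of $\vect q$. Since $z_k=1_k$ in $\vect q$, all terms of the meets formed along the path equal $1_k$. We prove by induction on the prefixes $u$ of $w$ that
\begin{equation}
\label{eq-ind}
\text{for each $p\in\ZZ_M$ there is $i\in G_u$ with $i\equiv p\ (\mathrm{mod}\ 3)$ and $x_i(p,1)\in P$.}
\end{equation}
This holds for $u=\varepsilon$. Let it hold for a proper prefix $u$. By (1), for each $p$ there is a vertex $v=\phi(p)$ of $H_u$ with $v\equiv p\pmod3$ such that $g(x_v,y_v)$ lies in $P$ at $(p,1)$, and hence also at $(p,-1)$. The pair $(x_v,y_v)$ lies in $Z_3,\ldots,Z_s$ in all coordinates, so by (4) it lies outside $Z_2$ at $(p,\pm1)$. As $Z_2$ is a union of $\alpha$-blocks, the pairs belonging to $\phi(p)$ and $\phi(p+1)$ both lie outside $Z_2$ at $(p,1)$. These two vertices are distinct, so the equation for $z_2$ forces them to be adjacent. Comparing residues modulo $3$ we get $\phi(p+1)=\phi(p)+1$. Thus $\phi$ maps $\ZZ_M$ into one of $G_{u0},G_{u1}$, and the length of this cycle divides $M$. By the choice of the primes it is the cycle of the next prefix of $w$. This completes the induction.

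The state at $w$ is $\vect o_w$, so (\ref{eq-ind}) for $u=w$ gives $c\in P$. But $c=g(\vect c)\notin P$ by (2)--(4). Hence the system is separating, and Lemma~\ref{lm-tree} applies.
\end{proof}

\begin{corollary}
\label{cor-tests}
Let $\alpha\wedge\beta=\zero$ and $a'\rel\alpha b'\rel\beta c'$ in $\al D$. Let $\chi_1,\ldots,\chi_s$ $(s\ge2)$ be unary polynomials into lattice pairs $\{0_k,1_k\}$, where $0_1\rel\alpha1_1$ and $0_2\rel\beta1_2$. Suppose that $\chi_1(a')=1_1$, $\chi_2(c')=1_2$, and $\chi_k(a')=\chi_k(b')=\chi_k(c')=1_k$ for $k\ge3$. If no $x\in D$ satisfies $\chi_k(x)=1_k$ for all $k$, then $\cl C$ is wild.
\end{corollary}

\begin{proof}
Since $\alpha\wedge\beta=\zero$, polynomials into $\{0_1,1_1\}$ are constant on $\beta$-blocks, and $\chi_2$ is constant on $\alpha$-blocks. Let $e$ be an idempotent polynomial onto $\{0_1,1_1\}$. Apply Lemma~\ref{lm-cycles} with $a=1_1$, $b=c=0_1$, $P=e^{-1}(1_1)$, $x+y=e(x)\vee e(y)$, $g(x,y)=e(x)\wedge\chi_1(y)$, and $Z_k=D\times\chi_k^{-1}(1_k)$.
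\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-malcev}]
Let $\cl C$ be a Hobby--McKenzie clone that is not wild. We will show in three steps that $\cl V$ is congruence permutable.

\begin{clm}
\label{clm-tails}
All minimal sets in $\cl V$ have empty tails.
\end{clm}

Suppose not, and let $U$ be a minimal set of least size among those with nonempty tail. By Proposition~\ref{tct}~(ii) we may assume that $U$ is $(\zero,\mu)$-minimal for an atom $\mu$ of an algebra $\al S$. Then each element of the tail forms a $\mu|_U$-block by itself. Let $e$ be an idempotent polynomial onto $U$.

Let $\theta$ be minimal among the congruences that relate an element of the body of $U$ to an element of its tail, and let $\delta\prec\theta$. Connect such a pair by $\delta$ and by $(\delta,\theta)$-traces, and apply $e$. By Proposition~\ref{tct}~(i) we get a $(\delta,\theta)$-minimal set $U'\subseteq U$ with a trace that contains an element $0$ of the body of $U$ and an element $\infty$ of the tail of $U$. Let $e'$ be an idempotent polynomial onto $U'$, let $N$ be the $\mu|_U$-block of $0$, and choose $1\in N\setminus\{0\}$. According to the type of $\mu$, let $\vee$ or $d$ be the polynomial of $U$ from Proposition~\ref{tct}~(iii) or (iv).

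First we show that $(\delta,\theta)$ is not abelian. If $\mu$ has type 3 or 4, this is so because $\infty\vee0=\infty\vee\infty$, while $0\vee0=0$ and $0\vee\infty=\infty$ are not $\delta$-related. Let $\mu$ have type 2, and suppose that $(\delta,\theta)$ is abelian. From $d(0,0,\infty)=d(\infty,\infty,\infty)$ we get that $y=d(\infty,\infty,0)$ is $\delta$-related to $0$, so it lies in the body of $U$. The polynomial $f(x)=d(\infty,x,0)$ maps $N$ to $\infty$ and $\infty$ to $y$. If $\pi$ is the permutation $d(x,y,0)$, then $f'=\pi^{-1}\circ f\circ f$ fixes $\infty$ and maps $N$ to a single element of the body. Hence $d(x,f'(x),0)$ is injective on $N$, but maps $\infty$ to $y$. This contradicts Proposition~\ref{tct}~(i).

Thus $(\delta,\theta)$ has type 3 or 4, and $U'$ has body $\{0,\infty\}$. Let $\vee',\wedge'$ be its operations for the order $0<\infty$. If $U'=U$, then $1$ is in the tail of $U'$, so $\infty=(0\vee'\infty)\rel\mu(1\vee'\infty)\rel\delta1$. This gives $\infty\rel\delta1$, contrary to the choice of $\theta$. So $U'\ne U$, and the choice of $U$ implies that $U'=\{0,\infty\}$.

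As $e'$ does not permute $U$, we have $e'(N)=\{0\}$. In fact, $e'$ maps the whole body of $U$ to $0$. Only type 2 needs an argument. In that case $d(x,e'(x),0)$ is the identity on $N$, so it preserves the body. But it would send an element $y$ of the body with $e'(y)=\infty$ to $d(y,\infty,0)$, which is in the tail.

Now let $\al D\le\al S^3$ consist of the triples $(f(0),f(1),f(\infty))$, where $f$ runs over the unary polynomials of $\al S$. It contains
\[
a=(0,1,\infty),\qquad b=e'(a)=(0,0,\infty),\qquad c=(0,0,0).
\]
Let $\alpha$ be the kernel of the projection onto the third coordinate, and $\beta$ that of the projection onto the first two. Put $\vect a=(a,a)$, $\vect b=(b,b)$, $\vect c=(c,c)$, $g(x,y)=x$, and $P=\{x\in D:e(x_1)\ne e(x_2)\}$. Let $x+y$ be $e(x)\vee e(y)$ or $d(e(x),0,e(y))$, according to the type of $\mu$. Conditions (1) and (2) of Lemma~\ref{lm-cycles} are then clear. Let $s=2$ and
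\[
Z_2=\{(x,y)\in D^2:e'\pi e(x_3)=0\text{ for all polynomial permutations $\pi$ of $U$}\}.
\]
The set $\{b,c\}$ is a lattice pair, being the range of $e'(x)\wedge'b$. So $Z_2$ is testable, as it is the inverse image of $c$ under $\bigvee'_\pi(e'\pi e(x)\wedge'b)$. Condition (3) holds because $e'$ maps the body of $U$ to $0$. Finally, if $x=(f(0),f(1),f(\infty))\in P$, then $ef$ permutes $U$, and for its inverse $\pi$ we have $e'\pi e(x_3)=\infty$. This proves (4). Hence $\cl C$ is wild, a contradiction.

\medskip

It follows from Claim~\ref{clm-tails} that $\cl V$ is congruence modular, and that all minimal sets of type 3 or 4 are lattice pairs.

\begin{clm}
$\cl V$ omits type 4.
\end{clm}

Let $\{0,1\}=e(S)$ be a minimal set of type 4, with $e$ idempotent. Let $\al D\le\al S^2$ consist of the pairs $(f(0),f(1))$ where $f$ is a unary polynomial. Then $(1,0)\notin D$. Let $\alpha$ and $\beta$ be the kernels of the second and the first projection, and put $a'=(1,1)$, $b'=(0,1)$, $c'=(0,0)$. Take $\chi_1(x)=e(x)\vee b'$ with $1_1=a'$, and $\chi_2(x)=e(x)\wedge b'$ with $1_2=c'$. If $\chi_1(x)=1_1$ and $\chi_2(x)=1_2$, then $e(x)=(1,0)$, which is impossible. So $\cl C$ is wild by Corollary~\ref{cor-tests}, a contradiction.

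\begin{clm}
Every finite algebra in $\cl V$ has permuting congruences.
\end{clm}

Let $\al D$ be a smallest counterexample, and let $\alpha,\beta$ be a minimal nonpermuting pair. Any two congruences of $\al D$ with nonzero meet permute, so $\alpha\wedge\beta=\zero$. We begin with a known reduction (cf.~\cite{Idziak,VW}). If $\zero<\alpha'<\alpha$, then
\[
\alpha\circ\beta=\alpha\circ\alpha'\circ\beta=\alpha\circ(\alpha'\vee\beta)=\alpha\vee\beta,
\]
which is false. Hence $\alpha$, and likewise $\beta$, is an atom. Both are nonabelian by Proposition~\ref{comm}~(i).

Suppose that $\nu$ is an abelian atom. If $\nu\le\alpha\vee\beta$, then $\alpha\le\nu\vee\beta$ by modularity, and $[\alpha,\alpha]\le[\alpha,\nu]\vee[\alpha,\beta]=\zero$. So $\nu\wedge(\alpha\vee\beta)=\zero$. But
\[
\alpha\vee\beta\subseteq(\alpha\vee\nu)\circ(\nu\vee\beta)=\alpha\circ\nu\circ\beta,
\]
and for a pair in $\alpha\vee\beta$ the middle step lies in $\nu\wedge(\alpha\vee\beta)$. Thus $\alpha\vee\beta=\alpha\circ\beta$, a contradiction.

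Therefore all atoms $\alpha_1=\alpha,\alpha_2=\beta,\alpha_3,\ldots,\alpha_s$ of $\al D$ have type 3. Let $\{0_k,1_k\}$ be a minimal set for $\alpha_k$, and let $\eta_k$ be the intersection of the kernels of all unary polynomials into this set. Then $\eta_k$ is the largest congruence that is not above $\alpha_k$. Hence $\bigwedge_k\eta_k=\zero$, and $\alpha_i\le\eta_k$ for $i\ne k$. Since polynomials induce all Boolean operations on $\{0_k,1_k\}$, the characteristic function of each $\eta_k$-block, with values in this set, is a polynomial.

Choose $a'\rel\alpha b'\rel\beta c'$ with $(a',c')\notin\beta\circ\alpha$. Let $\chi_1$, $\chi_2$, and $\chi_k$ $(k\ge3)$ be the characteristic functions of $a'/\eta_1$, $c'/\eta_2$, and $b'/\eta_k$. If $x$ lies in all these blocks, then by modularity
\[
(a',x)\in\Bigl(\bigwedge_{k\ne2}\eta_k\Bigr)\wedge(\eta_2\vee\beta)=\beta,
\]
and similarly $(x,c')\in\alpha$. So there is no such $x$, and $\cl C$ is wild by Corollary~\ref{cor-tests}. This contradiction proves the claim.

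\medskip

The last claim applies to the free algebra of $\cl V$ on three generators, so $\cl C$ contains a Mal'cev operation.
\end{proof}

\section{The relation $\le_{\cl C}$ for Mal'cev clones}

In this section and the next one $\cl C$ contains a Mal'cev operation $d$.

\begin{theorem}
\label{thm-c23}
If {\rm(c2)} or {\rm(c3)} fails, then $\cl C$ is wild.
\end{theorem}

The proof rests on the fact that polynomials can make case distinctions modulo the centralizer of the monolith.

\begin{lemma}
\label{lm-switch}
Every subdirectly irreducible algebra $\al S$ has an idempotent unary polynomial $e$ whose range $U$ has the following properties.
\begin{enumerate}
\item[{\rm(i)}] There is an injective polynomial map $\vect g\colon S\to U^q$ for some $q$.
\item[{\rm(ii)}] If $R\subseteq S^r$ is a union of $\zeta_{\al S}$-blocks, then there is a polynomial $p(\vect u,x,y)$ whose value, for $x,y\in U$, is $x$ if $\vect u\in R$ and $y$ if $\vect u\notin R$.
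\end{enumerate}
\end{lemma}

\begin{proof}
Choose distinct $\mu_{\al S}$-related elements $0,1$, and an idempotent polynomial $e$ that fixes them and has minimal range $U$. Then every unary polynomial of $U$ that fixes $0$ and $1$ is a permutation. Let $d'=e\circ d$. By Proposition~\ref{comm}~(ii), every pair of distinct elements is mapped to $(0,1)$ by some polynomial into $U$. This proves (i).

Let $f$ be an idempotent unary polynomial of $U$ with $f(0)=f(1)=0$. Then $d'(x,f(x),0)$ fixes $0$ and $1$, so it permutes $U$. Since it maps $f(U)$ to $0$, we get $f(U)=\{0\}$.

Now let $(a,b)\notin\zeta_{\al S}$. The congruence generated by $(a,b)$ does not centralize $\mu_{\al S}$. Applying Proposition~\ref{comm}~(ii) to a failure of the term condition, we obtain a binary polynomial $p$ with $p(b,0)=p(b,1)$ and $p(a,0)\ne p(a,1)$. We may assume that $p(a,0)=0$ and $p(a,1)=1$. Replace $p(u,x)$ by $d'(p(u,x),p(u,0),0)$, and iterate it in $x$ until all maps $p(u,\cdot)$ are idempotent. Then $p(u,0)=0$ for all $u$, $p(a,1)=1$, and $p(b,1)=0$. By the preceding paragraph, $p(b,U)=\{0\}$. If $a'\rel{\zeta_{\al S}}a$, then $p(a',0)=p(a,0)$ implies $p(a',1)=1$, so $p(a',\cdot)$ is the identity on $U$.

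Let $Q$ be a $\zeta_{\al S}$-block of $S^r$. Composing such polynomials, one for each tuple outside $Q$, we get a polynomial $p_Q(\vect u,x)$ whose value for $x\in U$ is $x$ if $\vect u\in Q$ and $0$ otherwise. With $x+y=d'(x,0,y)$, the polynomial $\sum_{Q\subseteq R}p_Q(\vect u,x)+\sum_{Q\not\subseteq R}p_Q(\vect u,y)$ satisfies (ii).
\end{proof}

For the next lemma let $\al D\le\al S_1\times\dots\times\al S_l$ be a subdirect product of subdirectly irreducible algebras, and let $R_k\subseteq S_k^r$ be a union of $\zeta_{\al S_k}$-blocks for each $k$. Assume that there are $\vect s^0,\vect s^1\in D^r$ such that for all $k$ the image of $\vect s^1$ in $S_k^r$ lies in $R_k$, and the image of $\vect s^0$ does not. We consider $\al D$-algebras $\al E\le\prod_k\al S_k^{I_k}$, where the sets $I_k$ are nonempty and disjoint. For $\vect u\in E^r$ let
\[
\row{\vect u}=\bigcup_k\{i\in I_k:\vect u(i)\in R_k\}.
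\]
A set $J$ of coordinates is \emph{decisive} if $\row{\vect u}=\row{\vect u'}$ whenever $\vect u,\vect u'\in E^r$ agree on $J$. Decisive sets are nonempty, because $\row{\vect s^0}\ne\row{\vect s^1}$.

\begin{lemma}
\label{lm-tables}
Suppose that for every $N$ there are such an algebra $\al E$ and tuples $\vect u_0,\ldots,\vect u_N\in E^r$ for which all the sets
$J_j=\row{\vect u_j}\setminus\bigcup_{m<j}\row{\vect u_m}$
are decisive. Then $\cl C$ is wild.
\end{lemma}

\begin{proof}
Take $e_k$, $\vect g_k$, $q_k$ for $\al S_k$ from Lemma~\ref{lm-switch}; we apply $e_k$ and $\vect g_k$ to tuples entry by entry. A state is a tuple $(\vect u,\vect x_1,\ldots,\vect x_l)$, where $\vect u$ has length $r$ and $\vect x_k$ has length $2rq_k$. Informally, $\vect u$ points to a part of the table $\vect x$, where the next letter and the next pointer are stored.

All $\vect t_w$ will be the same map $\vect t$. It takes two states $\vect y^0,\vect y^1$, where $\vect y^b=(\vect u^b,\vect x^b_1,\ldots,\vect x^b_l)$, and auxiliary $r$-tuples $\vect u,\vect s$, and it returns $(\vect u,\vect x_1,\ldots,\vect x_l)$. Here $\vect x_k$ is any polynomial map of $\al D$ that induces on $\al S_k$ the map
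\[
\vect x_k=
\begin{cases}
\bigl(\vect g_k(\vect s),\vect g_k(\vect u^b)\bigr)&\text{if $\vect u\in R_k$,}\\
e_k(\vect x_k^b)&\text{if $\vect u\notin R_k$,}
\end{cases}
\qquad\text{where}\quad
b=
\begin{cases}
1&\text{if $\vect s\in R_k$,}\\
0&\text{if $\vect s\notin R_k$.}
\end{cases}
\]
Such a map exists by Lemma~\ref{lm-switch}~(ii). The self-map $\vect y\mapsto\vect t(\vect y,\vect y,\vect s^0,\vect s^0)$ of the finite set of states over $D$ has a periodic point. Following its orbit backwards, we get states $\vect o_w$, depending only on the length of $w$, that satisfy (\ref{eq-o}) with $\vect v_w=(\vect s^0,\vect s^0)$. The first component of each $\vect o_w$ is $\vect s^0$.

Fix $w=w_1\cdots w_N$, and take $\al E$ and $\vect u_0,\ldots,\vect u_N$ as in the hypothesis. Call a state $(\vect u,\vect x_1,\ldots,\vect x_l)$ over $E$ \emph{$j$-correct} if $\row{\vect u}=\row{\vect u_j}$ and
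\[
e_k(\vect x_k(i))=\bigl(\vect g_k(\vect s^{w_{m+1}}(i)),\vect g_k(\vect u_{m+1}(i))\bigr)
\quad\text{whenever $j\le m<N$ and $i\in J_m\cap I_k$.}
\]
Let $j<N$ and $b=w_{j+1}$. Recall that $\row{\vect u_j}$ contains $J_j$ and is disjoint from $J_m$ for $m>j$. So if $\vect y^b$ is $(j+1)$-correct and has first component $\vect u_{j+1}$, then $\vect t(\vect y^0,\vect y^1,\vect u_j,\vect s^b)$ is $j$-correct and has first component $\vect u_j$. Starting from any state with first component $\vect u_N$, we find a $0$-correct value of $\vect h_{[w]}$.

Conversely, suppose that $\vect t(\vect y^0,\vect y^1,\vect u,\vect s)$ is $j$-correct. Since the $\vect g_k$ are injective, $\vect s$ agrees with $\vect s^b$ on $J_j$. As $J_j$ is decisive, $\vect t$ selects $\vect y^b$ in \emph{all} coordinates. Now $\vect u^b$ agrees with $\vect u_{j+1}$ on $J_j$, so $\row{\vect u^b}=\row{\vect u_{j+1}}$. On the sets $J_m$ with $m>j$ the table is copied from $\vect y^b$. Hence $\vect y^b$ is $(j+1)$-correct.

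If $\vect h_{-[w]}$ had a $0$-correct value, it would follow that $\vect o_w$ is $N$-correct. This is false, since $\row{\vect s^0}=\emptyset$ and $J_N\ne\emptyset$. Thus the system is separating.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-c23}]
Assume first that (c2) fails for $\al S$.

\begin{clm}
There are a congruence $\sigma\ge\zeta_{\al S}$ and nonempty sets $Y,Y'\subseteq S^r$ such that no member of $Y$ is $\sigma$-related to a member of $Y'$, and any two polynomials that agree modulo $\sigma$ on one of $Y,Y'$ also agree modulo $\sigma$ on the other.
\end{clm}

Suppose that there are incomparable congruences $\sigma_1,\sigma_2\ge\zeta_{\al S}$. Let $\sigma=\sigma_1\wedge\sigma_2$, choose $(a_0,a_1)\in\sigma_2\setminus\sigma_1$ and $(b_0,b_1)\in\sigma_1\setminus\sigma_2$, and put
\[
Y=\{(a_0,b_0),(a_1,b_1)\},\qquad Y'=\{(a_0,b_1),(a_1,b_0)\}.
\]
Each member of either set is $\sigma_1$-related to one member of the other set and $\sigma_2$-related to its other member, which implies the claim. If there are no such congruences, then there is an abelian prime quotient $\sigma\prec\tau$ with $\sigma\ge\zeta_{\al S}$. Choose $(a,b)\in\tau\setminus\sigma$. Let $Y$ consist of the triples in $\{a,b\}^3$ with at most one $b$, and $Y'$ of those with at most one $a$. Each of these sets generates the other under $d$, and by Proposition~\ref{comm}~(iii) polynomials commute with $d$ on $\tau$-blocks modulo $\sigma$. This proves the claim.

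\medskip

We apply Lemma~\ref{lm-tables} with $l=1$, $\al D=\al S$, $\vect s^1\in Y$, $\vect s^0\in Y'$, and with $R_1$ the union of the $\sigma$-blocks that meet $Y$. Let $X=Y\cup Y'$ and $I_1=X^{N+1}$. Let $\al E$ consist of the restrictions to $I_1$ of the $r(N+1)$-ary polynomials, and let $\vect u_0,\ldots,\vect u_N$ be the projections $I_1\to X$. Then $J_j=(Y')^j\times Y\times X^{N-j}$. Using the claim in one factor at a time, we see that two members of $E$ that agree on $J_j$ agree modulo $\sigma$ everywhere. So $J_j$ is decisive, and $\cl C$ is wild.

Assume now that (c3) fails, and take a closed walk $\al T_1\to\dots\to\al T_l\to\al T_1$ in $\Gamma(\al A)$, with indices modulo $l$. For each $k$ we have a subdirectly irreducible algebra $\al S_k$ and surjective homomorphisms $\lambda_k\colon\al S_k\to\al T_k$ and $\rho_k\colon\al S_k\to\al T_{k+1}$ whose kernels are siblings, with $\ker\lambda_k\ge\zeta_{\al S_k}$. They induce an isomorphism between the quotients of $\al T_k$ and $\al T_{k+1}$ by their monoliths. By traversing the walk several times we may assume that $l\ge2$ and that the composite of these isomorphisms is the identity. So all these quotients can be identified with one algebra $\al T$. Since congruences permute, $(\lambda_k,\rho_k)$ maps $S_k$ onto the set of all pairs in $T_k\times T_{k+1}$ that lie over a common element of $T$.

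Let $I_k=\{k\}\times\{0,\ldots,N\}^2$. Let $\al E\le\prod_k\al S_k^{I_k}$ consist of those $y$ for which there are elements $y_{k,i}\in T_k$ with
\[
\lambda_k\bigl(y(k,i,j)\bigr)=y_{k,i}\quad\text{and}\quad\rho_k\bigl(y(k,i,j)\bigr)=y_{k+1,j}\qquad\text{for all $k,i,j$.}
\]
Every family $(y_{k,i})$ that lies over a single element of $T$ arises from some $y\in E$. Let $\al D$ be the algebra obtained for $N=0$. It is a subdirect product of the $\al S_k$, and $\al E$ is a $\al D$-algebra for every $N$.

Choose distinct $a_k,b_k\in T_k$ related by the monolith. Let $r=l$, and let $R_k$ consist of the tuples whose $k$-th entry is mapped to $a_k$ by $\lambda_k$. Suitable tuples $\vect s^1$ and $\vect s^0$ are obtained by taking as $k$-th entry an element $y\in D$ with $y_{k,0}=a_k$ and $y_{k,0}=b_k$, respectively. As $k$-th entry of $\vect u_m$ take an element $y\in E$ with $y_{k,m}=a_k$ and $y_{k,i}=b_k$ for $i\ne m$. Then $J_m=\row{\vect u_m}$ is the set of all coordinates of the form $(k,m,j)$. Through the maps $\rho_k$, the restriction of any $y\in E$ to $J_m$ determines the whole family $(y_{k,i})$. Hence $J_m$ is decisive, and $\cl C$ is wild by Lemma~\ref{lm-tables}.
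\end{proof}

\section{The descending chain condition}

It remains to prove that condition (c) is sufficient.

\begin{theorem}
\label{thm-dcc}
Assume {\rm(c1)--(c3)}, and let $\cl C'$ be the clone of term operations of any algebra in $\cl V$. Then $\PP(\cl C',B)$ is well-founded for every set $B$.
\end{theorem}

As in Bass's treatment of descending chains of principal right ideals in rings~\cite{Bass}, we turn a descending chain into a direct system of free algebras.

\begin{proof}
Let $f_1,f_2,\ldots$ satisfy $f_{i+1}=f_i\circ\vect h_i$ for term maps $\vect h_i$. Let $\al F_i$ be the free algebra of $\cl V$ on the variables of $f_i$. Substitution of $\vect h_i$ is a homomorphism $\al F_i\to\al F_{i+1}$; we write $\iota_{ij}\colon\al F_i\to\al F_j$ $(i\le j)$ for the composites.

A \emph{thread} in an algebra $\al S$ is a sequence $x$ of homomorphisms $x_i\colon\al F_i\to\al S$ with $x_j\iota_{ij}=x_i$ for $i\le j$. Homomorphisms map threads to threads, and we say that a thread \emph{lies over} its image. A homomorphism $y\colon\al F_j\to\al S$ \emph{agrees with $x$ to depth $n$} if $n\le j$ and $y\iota_{nj}=x_n$. In this case it also agrees with $x$ to all smaller depths.

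Our aim is to find $j$ and a thread $\varphi$ in $\al F_j$ with $\varphi_1=\iota_{1j}$. Then $\iota_{1j}=\varphi_i\iota_{1i}$ for all $i$. This implies that $f_j$ is a $\cl C'$-minor of every $f_i$, so the chain stabilizes.

\begin{clm}
\label{clm-konig}
Let $\pi\colon\al S\to\al T$ be a surjective homomorphism and $x$ a thread in $\al T$.
\begin{enumerate}
\item[{\rm(i)}] Some thread in $\al S$ lies over $x$.
\item[{\rm(ii)}] Assign a positive integer $n(x')$ to each thread $x'$ over $x$. There are a finite set $Y$ of threads over $x$ and an integer $m$ such that every $y\colon\al F_j\to\al S$ for which $\pi y$ agrees with $x$ to depth $m$ agrees with some $x'\in Y$ to depth $n(x')$.
\end{enumerate}
\end{clm}

The homomorphisms $y\colon\al F_i\to\al S$ with $\pi y=x_i$ form the $i$-th level of a forest, whose infinite branches are the threads over $x$. The levels are finite, and they are nonempty because $\al F_i$ is free. So (i) follows from K\"onig's lemma. For (ii), mark all vertices of the form $x'_{n(x')}$. Every infinite branch contains a marked vertex. Hence for some $m$ every path from level $1$ to level $m$ contains one. For each marked vertex of level at most $m$, put into $Y$ one thread that marks it.

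\medskip

The point of the next claim is that the depth $m$ depends only on a thread in $\al S/\zeta_{\al S}$.

\begin{clm}
\label{clm-lift}
Let $\al S$ be subdirectly irreducible with abelian monolith $\mu$, let $\xi$ be a thread in $\al S/\zeta_{\al S}$, and let $n\ge1$. There is $m>n$ with the following property. If $\bar x$ is a thread in $\al S/\mu$ over $\xi$, and $y\colon\al F_j\to\al S$ agrees with $\bar x$ to depth $m$ modulo $\mu$, then $y$ agrees to depth $n$ with some thread in $\al S$ over $\bar x$.
\end{clm}

Fix a thread $x^0$ in $\al S$ over $\xi$. Take $m>n$ from Claim~\ref{clm-konig}~(ii), applied to the thread $x^0/\mu$ and the constant assignment $n$. Given $\bar x$ and $y$, choose a thread $x^1$ in $\al S$ over $\bar x$. The threads $x^0$ and $x^1$ are congruent modulo $\zeta_{\al S}$. By Proposition~\ref{comm}~(iii), the map $y'=d(y\iota_{mj},x^1_m,x^0_m)$ is a homomorphism $\al F_m\to\al S$, and it is congruent to $x^0_m$ modulo $\mu$. So $y'$ agrees to depth $n$ with a thread $x'$ over $x^0/\mu$. By Proposition~\ref{comm}~(iii) again, $d(x',x^0,x^1)$ is a thread over $\bar x$, and its $n$-th member is
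\[
d\bigl(d(y\iota_{nj},x^1_n,x^0_n),x^0_n,x^1_n\bigr)=y\iota_{nj}.
\]
This proves the claim.

\medskip

Tower congruences are meet prime. Indeed, if $\theta\wedge\theta'\le\gamma$ and $\theta,\theta'\not\le\gamma$, then $[\gamma^+,\gamma^+]\le[\gamma\vee\theta,\gamma\vee\theta']\le\gamma$, which is impossible for a tower congruence $\gamma$. Since $\al F_j$ embeds in a power of $\al A$, it follows that every tower $\al F_j/\gamma$ is a section of $\al A$. Fix a finite set $\cl T$ of representatives for the vertices of $\Gamma(\al A)$. For every $j$ and every tower congruence $\gamma$ of $\al F_j$ fix a surjective homomorphism $y_\gamma\colon\al F_j\to\al T_\gamma\in\cl T$ with kernel $\gamma$, and use it to identify $\al F_j/\gamma$ with $\al T_\gamma$.

A \emph{tag} is a thread in a member of $\cl T$. For a finite set $P$ of tags, let $m(P,n)$ be the least $m>n$ that has the property in Claim~\ref{clm-lift} for all subdirectly irreducible sections $\al S$ with abelian monolith and all threads $\xi$ that are images of members of $P$ under isomorphisms. Define
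\[
N_0(P)=1,\qquad N_{k+1}(P)=m\bigl(P,N_k(P)\bigr),\qquad N(P)=N_{|A|}(P).
\]
All these functions are monotone in all their arguments.

For tower congruences $\gamma,\gamma'$ of $\al F_j$ we say that $\gamma$ \emph{precedes} $\gamma'$ if there are siblings $\delta\ge\gamma$ and $\delta'\ge\gamma'$ such that $\al T_\delta\to\al T_{\delta'}$ is an edge of $\Gamma(\al A)$. A \emph{tagging below} a tower congruence $\delta$ assigns to each tower congruence $\gamma\le\delta$ a thread $x^\gamma$ in $\al T_\gamma$, in such a way that $x^\gamma$ lies over $x^{\gamma^+}$ for $\gamma<\delta$. Given a tagging, let $P_\gamma$ be the set of tags of those congruences that precede $\gamma$ or are comparable with $\gamma$.

\begin{clm}
\label{clm-tags}
Let $x$ be a thread in $\al T\in\cl T$, and let $P$ be a finite set of tags. There are a finite set $P^*=P^*(x,P)$ of tags and an integer $n^*=n^*(x,P)$ with the following property. If $\delta$ is a tower congruence of some $\al F_j$ such that $\al T_\delta=\al T$ and $y_\delta$ agrees with $x$ to depth $n^*$, then there is a tagging below $\delta$ by members of $P^*$ in which $x^\delta=x$ and each $y_\gamma$ agrees with $x^\gamma$ to depth $N(P\cup P_\gamma)$.
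\end{clm}

We use downward induction on $|T|$. List all surjective homomorphisms $\pi_i\colon\al T_i\to\al T$ $(1\le i\le s$, where $s\ge0)$ such that $\al T_i\in\cl T$ and $\ker\pi_i$ is the monolith of $\al T_i$. By (c3) we can arrange that $i<i'$ whenever $\al T_i\to\al T_{i'}$ is an edge of $\Gamma(\al A)$.

Let $Q_0=P\cup\{x\}$. Given $Q_{i-1}$, apply Claim~\ref{clm-konig}~(ii) to $\pi_i$ and $x$, with $n(x')=n^*(x',Q_{i-1})$. Let $Y_i$ and $m_i$ be the result, and put
\[
Q_i=Q_{i-1}\cup\bigcup_{x'\in Y_i}P^*(x',Q_{i-1}).
\]
We show that $P^*=Q_s$ and $n^*=\max\{N(P^*),m_1,\ldots,m_s\}$ are as required.

Let $\delta$ be as in the claim, and tag it by $x$. Each child $\delta'$ of $\delta$ has a unique index $i$ with $y_\delta=\pi_iy_{\delta'}$. So $y_{\delta'}$ agrees with some $x'\in Y_i$ to depth $n^*(x',Q_{i-1})$, and the induction hypothesis for $x'$ and $Q_{i-1}$ gives a tagging below $\delta'$ by members of $Q_i$. Together these form a tagging below $\delta$. The depth requirement holds for $\delta$, as $n^*\ge N(P^*)$. Let $\gamma\le\delta'$. Apart from tags that are already counted in the tagging below $\delta'$, the set $P_\gamma$ contains only $x$ and the tags below those siblings $\delta''$ of $\delta'$ for which $\al T_{\delta''}\to\al T_{\delta'}$ is an edge. Such a sibling has index less than $i$. So all these tags, as well as $P$, lie in $Q_{i-1}$, and the requirement for $\gamma$ follows from the induction hypothesis. This proves the claim.

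\medskip

Apply Claim~\ref{clm-tags} to the thread in the one-element tower, with $P=\emptyset$. Let $j=n^*$ and $\al F=\al F_j$, and fix the resulting tagging of all tower congruences of $\al F$. Each $y_\gamma$ agrees with $x^\gamma$ to depth $N(P_\gamma)$. In particular $N(P_{\one})\le j$, where $P_{\one}$ is the set of all tags used.

Let $\cl M$ be the set of congruences $\eta$ of $\al F$ such that $\al F/\eta$ is a subdirectly irreducible section of $\al A$. Then $\bigwedge\cl M=\zero$, and for $\eta\in\cl M$ the congruence $\eta^+$ is the meet of the members of $\cl M$ strictly above $\eta$. Let $\zeta(\eta)\ge\eta$ be the congruence of $\al F$ that corresponds to $\zeta_{\al F/\eta}$. By (c2) it is a tower congruence. For $\eta\in\cl M$ put
\[
P(\eta)=\{x^{\zeta(\eta')}:\eta'\in\cl M,\ \eta'\le\eta\},\qquad
n(\eta)=N_{|A|-|F/\eta|}\bigl(P(\eta)\bigr).
\]
By monotonicity, $m(P(\eta),n(\eta))\le j$ for all $\eta\in\cl M$, and
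\begin{equation}
\label{eq-depth}
n(\eta)<m\bigl(P(\eta),n(\eta)\bigr)\le n(\eta')\qquad\text{if $\eta<\eta'$ in $\cl M$.}
\end{equation}
Let $\gamma\in\cl M$ be a tower congruence, and let $\eta\le\gamma$ be in $\cl M$. If $\zeta(\eta)$ and $\gamma$ are incomparable, then they lie below two siblings, and the section $\al F/\eta$ provides an edge showing that $\zeta(\eta)$ precedes $\gamma$. Thus $P(\gamma)\subseteq P_\gamma$, and therefore
\begin{equation}
\label{eq-tower}
\text{$y_\gamma$ agrees with $x^\gamma$ to depth $n(\gamma)$.}
\end{equation}

List $\cl M$ as $\eta_1,\ldots,\eta_q$ so that $n(\eta_1)\ge\dots\ge n(\eta_q)$. Let $\theta_0=\one$ and $\theta_k=\eta_1\wedge\dots\wedge\eta_k$.

\begin{clm}
\label{clm-final}
For $0\le k\le q$ there is a thread $\varphi^k$ in $\al F/\theta_k$ such that
\begin{enumerate}
\item[{\rm(i)}] for $i\le k$, the natural map $\al F\to\al F/\eta_i$ agrees with the image of $\varphi^k$ to depth $n(\eta_i)$;
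\item[{\rm(ii)}] $\varphi^k$ lies over $x^\gamma$ for every tower congruence $\gamma\ge\theta_k$.
\end{enumerate}
\end{clm}

The case $k=0$ is trivial. Suppose that $\varphi^{k-1}$ has been found, and let $\eta=\eta_k$. By (i) and the order of the list, the natural map onto $\al F/\theta_{k-1}$ agrees with $\varphi^{k-1}$ to depth $n(\eta)$. So if $\theta_{k-1}\le\eta$, we can take $\varphi^k=\varphi^{k-1}$.

Let $\theta_{k-1}\not\le\eta$. By (\ref{eq-depth}), all members of $\cl M$ strictly above $\eta$ occur earlier in the list. Hence $\theta_{k-1}\le\eta^+$, and so $\theta_{k-1}\vee\eta=\eta^+$. Let $\bar x$ be the image of $\varphi^{k-1}$ in $\al F/\eta^+$. We look for a thread $x$ in $\al F/\eta$ over $\bar x$ with which the natural map agrees to depth $n(\eta)$.

If $(\eta,\eta^+)$ is not abelian, then $\zeta(\eta)=\eta$, so $\eta$ is a tower congruence. By (ii), $\bar x=x^{\eta^+}$, and by (\ref{eq-tower}) we can take $x=x^\eta$. If $(\eta,\eta^+)$ is abelian, then $\zeta(\eta)\ge\eta^+$, and by (ii) $\bar x$ lies over $x^{\zeta(\eta)}\in P(\eta)$. By (i) and (\ref{eq-depth}), the natural map agrees with $\bar x$ to depth $m(P(\eta),n(\eta))$ modulo each member of $\cl M$ strictly above $\eta$, and hence modulo $\eta^+$. So $x$ exists by Claim~\ref{clm-lift}.

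Since $\theta_{k-1}$ and $\eta$ permute, $\al F/\theta_k$ is the algebra of all pairs in $\al F/\theta_{k-1}\times\al F/\eta$ that have the same image in $\al F/\eta^+$. Thus $\varphi^k=(\varphi^{k-1},x)$ is a thread in $\al F/\theta_k$, and it satisfies (i). A tower congruence above $\theta_k$, being meet prime, is above $\theta_{k-1}$ or above $\eta$. As $\theta_{k-1}\le\eta^+$, it is in fact above $\theta_{k-1}$ or equal to $\eta$. So (ii) holds as well, and the claim is proved.

\medskip

Since $\theta_q=\zero$, the thread $\varphi=\varphi^q$ is a thread in $\al F_j$. By Claim~\ref{clm-final}~(i) the identity map of $\al F_j$ agrees with it to depth $1$, that is, $\varphi_1=\iota_{1j}$. This finishes the proof of Theorem~\ref{thm-dcc}, and with it the proof of Theorem~\ref{main}.
\end{proof}

\section{$\cl C$-minors for some classes of algebras}

We conclude by evaluating condition (c) in some special cases. In each of them a clone that fails the condition is wild, by Theorem~\ref{main}.

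\begin{corollary}
\label{cor-examples}
Let $\cl C$ be the clone of term operations of a finite algebra $\al A$. The posets $\PP(\cl C,B)$ are well-founded for all $B$ exactly under the following conditions.
\begin{enumerate}
\item[{\rm(i)}] If $\al A$ generates a congruence distributive variety: $\cl C$ contains a Mal'cev operation, and the congruences of each subdirectly irreducible section form a chain.
\item[{\rm(ii)}] If $\al A$ is a solvable algebra with a Mal'cev term: $\al A$ is nilpotent.
\item[{\rm(iii)}] If $\al A$ is a group: $\al A$ is nilpotent.
\item[{\rm(iv)}] If $\al A$ is a ring with identity: $\al A$ is a direct product of local rings.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) There are no abelian prime quotients, so $\zeta_{\al S}=\zero$ for every subdirectly irreducible section $\al S$. Thus (c2) says that the congruences of $\al S$ form a chain, and then $\Gamma(\al A)$ has no edges.

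(ii) All towers that are sections of $\al A$ are trivial. So (c3) holds, and (c2) says that all subdirectly irreducible sections have central monoliths. This is true if $\al A$ is nilpotent. Conversely, assume it, and let $\alpha\prec\beta$ in $\al A$. If $\eta\ge\alpha$ is maximal with $\eta\not\ge\beta$, then $\eta$ is meet irreducible and $[\one,\beta]\le\eta\wedge\beta=\alpha$. Hence $\al A$ is nilpotent.

(iii) Nilpotent groups satisfy (c) by (ii). Every other finite group has a minimal nonnilpotent subgroup, which is solvable by Schmidt's theorem. By the proof of (ii), a section of this subgroup violates (c2).

(iv) A finite ring is a product of local rings if and only if its idempotents are central. This property passes to sections, since idempotents of finite rings lift along surjective homomorphisms. So if it holds, every subdirectly irreducible section $\al S$ is local. The radical $J$ of $\al S$ annihilates the monolith on both sides, and the only tower congruences are $J$ and $\one$. Hence (c) holds. If some idempotent $e$ is not central, we may assume that $eA(1-e)$ contains an element $x$ of prime additive order $p$. The subring generated by $e$ and $x$ maps onto the ring $\al S$ of upper triangular $2\times2$ matrices over $\ZZ_p$. This ring is subdirectly irreducible, and $\al S/\zeta_{\al S}\cong\ZZ_p\times\ZZ_p$ is not a tower.
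\end{proof}

The two conditions in (i) also occur in Idziak's work on varieties whose finite members have a decidable theory~\cite{Idziak}. Discriminator clones satisfy them, since all their nontrivial sections are simple.

The well-founded posets in~\cite{semilat,quasilin} have finite principal ideals. This need not be so under condition (c).

\begin{example}
Let $\al A$ be the dihedral group of order $8$, and let $f_n$ be the word map $[x_1,y_1]\cdots[x_n,y_n]$. Then $f_1\le_{\cl C}f_2\le_{\cl C}\cdots$, and all $f_n$ are $\cl C$-minors of the identity function. Identify $\al A$ modulo its center with $\ZZ_2\times\ZZ_2$, and the center with $\ZZ_2$. Then $f_n$ becomes a bilinear form of rank $2n$ in the first and the second coordinates of its arguments, and each of its $\cl C$-minors becomes a form of rank at most $2n$. So the chain is strictly increasing, and $\PP(\cl C,A)$ is a well-founded poset with an infinite principal ideal.
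\end{example}

Our last example shows that (c3) does not follow from (c1) and (c2).

\begin{example}
Let $A=\ZZ_2^3$, with elements written as $(u,v,x)$. Let $\cl C'$ be the clone of all operations
\[
(\vect u,\vect v,\vect x)\mapsto\Bigl(f(\vect u),\ f'(\vect v),\ g(\vect u,\vect v)+\sum_ia_i(\vect u)x_i\Bigr),
\]
where $f,f',g,a_i$ are arbitrary Boolean functions, and let $\cl C$ be the subclone defined by $f=f'$. Both clones contain a Mal'cev operation. Both algebras are subdirectly irreducible, and the monolith is the kernel of the projection onto $(u,v)$. The kernels $\gamma$ and $\gamma'$ of the projections onto $u$ and onto $v$ are siblings, and $\gamma$ is the centralizer of the monolith.

The algebra $(A;\cl C')$ has no proper subalgebras, and its quotients by $\gamma$ and $\gamma'$ are not isomorphic. So its digraph has a single edge, which is not a loop, and all posets $\PP(\cl C',B)$ are well-founded. The only proper subalgebra of $(A;\cl C)$ is given by $u=v$, and (c2) holds again. But now the quotients by $\gamma$ and $\gamma'$ are isomorphic. Hence the edge is a loop, and $\cl C$ is wild.
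\end{example}

\begin{thebibliography}{99}

\bibitem{Bass} H. Bass, Finitistic dimension and a homological generalization of semi-primary rings, \emph{Trans. Amer. Math. Soc.} \textbf{95} (1960), 466--488.

\bibitem{FHL} J. Fiala, J. Hubi\v{c}ka, Y. Long, An universality argument for graph homomorphisms, \emph{Electron. Notes Discrete Math.} \textbf{49} (2015), 643--649.

\bibitem{FM} R. Freese, R. McKenzie, \emph{Commutator Theory for Congruence Modular Varieties}, London Math. Soc. Lecture Note Ser. 125, Cambridge University Press, 1987.

\bibitem{Henno} J. Henno, Green's equivalences in Menger systems (Russian), \emph{Tartu Riikl. \"Ul. Toimetised} \textbf{277} (1971), 37--46.

\bibitem{HM} D. Hobby, R. McKenzie, \emph{The Structure of Finite Algebras}, Contemp. Math. 76, Amer. Math. Soc., 1988.

\bibitem{HN} J. Hubi\v{c}ka, J. Ne\v{s}et\v{r}il, Universal partial order represented by means of oriented trees and other simple graphs, \emph{European J. Combin.} \textbf{26} (2005), 765--778.

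\bibitem{Idziak} P. M. Idziak, Varieties with decidable finite algebras I: Linearity; II: Permutability, \emph{Algebra Universalis} \textbf{26} (1989), 234--246; 247--256.

\bibitem{ULM} E. Lehtonen, Descending chains and antichains of the unary, linear, and monotone subfunction relations, \emph{Order} \textbf{23} (2006), 129--142.

\bibitem{labeled} E. Lehtonen, Labeled posets are universal, \emph{European J. Combin.} \textbf{29} (2008), 493--506.

\bibitem{semilat} E. Lehtonen, A note on minors determined by clones of semilattices, \emph{Novi Sad J. Math.} \textbf{40}(3) (2010), 75--81.

\bibitem{clonoids} E. Lehtonen, Clonoids of Boolean functions with a monotone or discriminator source clone, arXiv:2405.01164.

\bibitem{LN} E. Lehtonen, J. Ne\v{s}et\v{r}il, Minors of Boolean functions with respect to clique functions and hypergraph homomorphisms, \emph{European J. Combin.} \textbf{31} (2010), 1981--1995.

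\bibitem{LS} E. Lehtonen, \'A. Szendrei, Equivalence of operations with respect to discriminator clones, \emph{Discrete Math.} \textbf{309} (2009), 673--685; arXiv:0706.0195.

\bibitem{LS2} E. Lehtonen, \'A. Szendrei, Clones with finitely many relative $\cl R$-classes, \emph{Algebra Universalis} \textbf{65} (2011), 109--159.

\bibitem{quasilin} E. Lehtonen, \'A. Szendrei, Partial orders induced by quasilinear clones, \emph{Contributions to General Algebra} 20, Verlag Johannes Heyn, Klagenfurt, 2012, 51--84.

\bibitem{Pippenger} N. Pippenger, Galois theory for minors of finite functions, \emph{Discrete Math.} \textbf{254} (2002), 405--419.

\bibitem{VW} M. Valeriote, R. Willard, A characterization of congruence permutable locally finite varieties, \emph{J. Algebra} \textbf{140} (1991), 362--369.

\end{thebibliography}

\end{document}
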